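\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\leb}{{\mathcal L}}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\red}{{\mathcal R}}
\newcommand{\blue}{{\mathcal B}}
\newcommand{\mat}{{\mathcal M}}
\newcommand{\parend}{{\hfill $\Diamond$}\par\medskip}
\newcommand{\dof}{\bf\boldmath}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcounter{mycount}
\newenvironment{mylist}{\begin{list}{{\rm (\roman{mycount})}}%
{\usecounter{mycount}\setlength{\itemsep}{0pt}}}{\end{list}}

\title{Short Proofs for Minimal Poisson Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{{\bf Key words:} Poisson process, minimal matching,
locally finite matching}
\footnotetext{{\bf AMS Mathematics Subject Classifications:} 60D05,
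60G55, 05C70}
\renewcommand{\thefootnote}{\arabic{footnote}}

\begin{abstract}
Consider two independent Poisson processes of the same intensity, one red
and one blue. Holroyd proved that they have a translation-invariant
perfect matching that no finite rearrangement can shorten in $\R^d$ for
$d=1$ and $d\geq 3$, and that they have none in a strip. We give a short
proof that quotes no earlier result on matchings. For $d\geq3$ it consists
of one recursion for finite matchings and one passage to the limit. We
also simplify the proofs of his theorems on locally finite matchings.
\end{abstract}

\section{Introduction}

Throughout, $\red$ and $\blue$ are independent Poisson processes of
intensity $1$, either on $\R^d$ or on the {\dof strip} $\R\times[0,1)$.
Their points are called {\dof red} and {\dof blue}. A {\dof partial
matching} is a set of pairs $(r,b)$, called {\dof edges}, with $r$ red and
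$b$ blue, in which no point occurs twice. The two ends of an edge are
{\dof partners}, and the matching is {\dof perfect} if every point has a
partner. A {\dof matching scheme} is a point process $\mat$ of pairs,
defined jointly with $\red$ and $\blue$, whose atoms a.s.\ form a perfect
matching. Additional randomness is permitted. The scheme is
{\dof translation-invariant} if no translation of the underlying space
changes the law of $(\red,\blue,\mat)$. (The translations of the strip are
the horizontal ones.)

A partial or perfect matching is {\dof minimal} if
\begin{equation}\label{min}
\sum_{i=1}^k|r_i-b_i|\leq\sum_{i=1}^k|r_i-b_{\sigma(i)}|
\end{equation}
for all distinct edges $(r_1,b_1),\ldots,(r_k,b_k)$ and all permutations
$\sigma$. A scheme is said to have such a property if it has it a.s. Our
purpose is a simple proof of the following result, the main theorem of
Holroyd \cite[Theorem 2]{h}.

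\begin{thm}[Minimality; \cite{h}]\label{minimal}\
\begin{mylist}
\item If $d=1$ or $d\geq3$, then $\red$ and $\blue$ have a
translation-invariant minimal matching scheme in $\R^d$.
\item They have no such scheme in the strip.
\end{mylist}
\end{thm}

An edge {\dof crosses} every set that meets the closed segment between its
ends. A matching is {\dof locally finite} if no bounded set is crossed by
infinitely many edges. We also prove the two companion results
\cite[Theorems 3 and 4]{h}.

\begin{thm}[Local finiteness; \cite{h}]\label{locfin}\
\begin{mylist}
\item In $\R$ and in the strip, every translation-invariant matching
scheme a.s.\ fails to be locally finite.
\item If $d\geq2$, then $\red$ and $\blue$ have a translation-invariant
locally finite matching scheme in $\R^d$.
\end{mylist}
\end{thm}

\begin{thm}[Minimal implies locally finite; \cite{h}]\label{cond}
In the strip, and in $\R^d$ for $d\geq2$, a.s.\ every minimal perfect
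matching of $\red$ to $\blue$ is locally finite.
\end{thm}

The proof of Theorem \ref{minimal} occupies Sections
\ref{s-finite}--\ref{s-limit}, and includes those of Theorems
\ref{locfin}(i) and \ref{cond}. Section \ref{s-locfin} is needed only for
Theorem \ref{locfin}(ii). The planar constructions of \cite[Theorem 1]{h}
are already short, and we do not revisit them.

\subsubsection*{Earlier work and methods}

The substantial case of Theorem \ref{minimal} is $d\geq3$. The proof in
\cite{h}, which follows a suggestion of Peres, has three steps. A theorem
of Holroyd, Pemantle, Peres and Schramm \cite{hpps} supplies an invariant
scheme of finite mean edge length. A compactness argument then shows that
the infimum of the mean length over all invariant schemes is attained;
here one must identify the marginals of a limit as independent Poisson
processes, and show that the mean length is lower semicontinuous. Finally,
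a modification argument shows that the minimizer satisfies \eqref{min}.
Holroyd, Janson and W\"astlund \cite{hjw} use limiting arguments to extend
the existence result to other powers of the length.

We instead optimize in finite cubes, and keep $\red$ and $\blue$ alongside
the matching when taking the limit. Then \eqref{min} holds in each cube
from the start and survives the limit, and the law of $(\red,\blue)$ never
changes. There is no variational problem over schemes and no modification
step, and a recursion of a few lines replaces the appeal to \cite{hpps}.

The ingredients are known. A limit of finite optimal matchings is proposed
in the introduction of \cite{h} as a possible approach in the plane, where
the obstacle is that partners may escape to infinity. Limits of matchings
or transports in large boxes are used in \cite{ehjm,hpps,hs}. Our Lemma
\ref{cube} is the subadditivity estimate of Boutet de Monvel and Martin
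\cite{bm}, proved again here; related dyadic arguments appear in
\cite{akt} and \cite[Theorem 1(ii)]{hpps}.

For $d=1$ we use the matching of \cite{h}, but check minimality in one
line by the easy half of Kantorovich duality. The proof of Theorem
\ref{cond} is Holroyd's exchange of partners, written as an inner product
inequality. In Theorem \ref{locfin}(i), a signed count of crossings (a
device used in the plane in \cite{hpps}) removes the need for ergodic
decomposition, the ergodic theorem and occupation times. For Theorem
\ref{locfin}(ii) we keep Holroyd's idea of confining the unmatched points
of each block to a small region. By reserving points in advance we avoid
his unmatching steps, factorial rectangles and Chernoff bound, and treat
all $d\geq2$ at once.

Theorem \ref{minimal} makes no assertion about $\R^2$. There, Huesmann,
Mattesini and Otto \cite{hmo} have ruled out invariant schemes that are
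minimal for the $p$th power of the length when $p>1$.

\subsubsection*{Some notation}

The Euclidean norm is $|\cdot|$, Lebesgue measure is $\leb$, and $B(K)$ is
the open ball of radius $K$ about the origin. A cube of side $\ell$ is a
translate of $[0,\ell)^d$. The {\dof excess} of a bounded Borel set $S$ is
$D(S):=\red(S)-\blue(S)$. It has mean $0$ and variance $2\leb S$, so
\begin{equation}\label{excess}
\E|D(S)|\leq\sqrt{2\leb S}.
\end{equation}
Choices among finitely many possibilities are always made using the
lexicographic order of the points, so that they are measurable and commute
with translations.

\section{Finite matchings}\label{s-finite}

Call a partial matching of the points in a cube $Q$ {\dof full} if its
unmatched points all have the same color; there are then $|D(Q)|$ of them.
The {\dof optimal} matching of $Q$ is the full matching of least total
length, and $L(Q)$ denotes this length. The optimal matching is minimal,
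because permuting partners preserves fullness.

\begin{lemma}[Linear length]\label{cube}
For $d\geq3$ there is a constant $C=C(d)<\infty$ such that
$\E L(Q)\leq C\leb Q$ for all cubes $Q$ of side $2^n$, $n\geq0$.
\end{lemma}

\begin{proof}
Split a cube $Q$ of side $2^{n+1}$ into cubes $Q_1,\ldots,Q_{2^d}$ of side
$2^n$. Their optimal matchings leave $\sum_i|D(Q_i)|$ points unmatched.
Pair these off, red with blue, until one color runs out. The result is a
full matching of $Q$, and each new edge uses two of these points and has
length at most $2^{n+1}\sqrt d$. Thus
$$L(Q)\leq\sum_i\Big(L(Q_i)+2^n\sqrt d\,|D(Q_i)|\Big).$$
By \eqref{excess}, the quantities $c_n:=2^{-nd}\,\E L([0,2^n)^d)$ satisfy
$$c_{n+1}\leq c_n+\sqrt{2d}\;2^{n(1-d/2)}.$$
Since $c_0\leq\sqrt d$ and $d>2$, they are bounded.
\end{proof}

\section{Matching on the line}\label{s-line}

\begin{proof}[Proof of Theorem \ref{minimal}(i), case $d=1$]
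Define $F:\R\to\Z$ by $F(0)=0$ and $F(t)-F(s)=D((s,t])$ for $s<t$. This is
a simple symmetric random walk, stepping up at red points and down at blue
points. For each integer $k$, its steps between heights $k$ and $k+1$ are
alternately up and down, and by recurrence there is neither a first nor a
last such step. Match each up-step to the next down-step between the same
two heights. This gives a perfect matching. The rule depends only on the
increments of $F$, so it commutes with translations. Every edge $(r,b)$
has $r<b$, and therefore
\[\sum_i|r_i-b_i|=\sum_i(b_i-r_i)=\sum_i(b_{\sigma(i)}-r_i)
\leq\sum_i|r_i-b_{\sigma(i)}|.\qedhere\]
\end{proof}

\section{Impossibility results}\label{s-imposs}

\begin{proof}[Proof of Theorem \ref{locfin}(i)]
Let $\mat$ be a translation-invariant scheme, and let $A$ be the
(translation-invariant) event that it is locally finite. Write $x^1$ for
the first coordinate of $x$. On $A$, define the flux at $t\in\R$ by
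$$\Phi(t):=\sum_{(r,b)\in\mat}\big(\ind[r^1\leq t]-\ind[b^1\leq t]\big).$$
Only edges crossing the bounded set $\{x:x^1=t\}$ contribute, so the sum
is finite. Off $A$, put $\Phi:=0$. By invariance, the law of $\Phi(t)$
does not depend on $t$.

Since $\mat$ is perfect, on $A$ the difference $\Phi(t)-\Phi(0)$ equals
the excess $D_t$ of the set $\{x:0<x^1\leq t\}$, for $t>0$. Hence for
every $k$,
$$\P(A)\leq\P\big(|D_t|\leq2k\big)+2\,\P\big(|\Phi(0)|>k\big).$$
The first term tends to $0$ as $t\to\infty$, by the central limit theorem.
Letting $k\to\infty$ afterwards gives $\P(A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cond}]
Almost surely, no two red-blue pairs with four distinct ends are parallel.
Indeed, given their numbers, the points in a bounded box are independent
and uniform, and a uniform point a.s.\ avoids any given line.

Suppose that a minimal perfect matching has distinct edges $(r_n,b_n)$,
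$n\geq1$, all crossing a bounded set $S$. Write
$$r_n=z_n-s_nu_n,\qquad b_n=z_n+t_nu_n,$$
with $z_n\in S$, $|u_n|=1$ and $s_n,t_n\geq0$. Bounded sets contain only
finitely many points, so $s_n,t_n\to\infty$. Along a subsequence, $u_n$
converges to a unit vector $u$.

Let $(r,b)$ be any edge. We have $|tv+w|=t+v\cdot w+o(1)$ as $t\to\infty$,
uniformly over unit vectors $v$ and bounded $w$. So \eqref{min} for the
two edges $(r,b)$ and $(r_n,b_n)$ gives
\begin{align*}
|b-r|&\leq\big(|b_n-r|-t_n\big)+\big(|b-r_n|-s_n\big)\\
&=u_n\cdot(z_n-r)+u_n\cdot(b-z_n)+o(1)\;\longrightarrow\;u\cdot(b-r).
\end{align*}
Thus every edge is parallel to $u$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}(ii)]
Such a scheme would be locally finite by Theorem \ref{cond}, contrary to
Theorem \ref{locfin}(i).
\end{proof}

\section{The limiting matching}\label{s-limit}

We use two textbook facts about the Polish space of locally finite
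counting measures on a Euclidean space, with the vague topology.
\begin{itemize}
\item[(a)] A sequence of point processes $(\Pi_n)$ is tight if
$(\Pi_n(S))$ is tight for every bounded Borel $S$
\cite[Lemma 16.15]{kallenberg}.
\item[(b)] Suppose $\pi_n\to\pi$, and take a closed ball with no atom of
$\pi$ on its boundary. For large $n$, the measures $\pi_n$ and $\pi$ have
equally many atoms in the ball, counted with multiplicity, and those of
$\pi_n$ can be listed so as to converge to those of $\pi$
\cite[Proposition 3.13]{resnick}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{minimal}(i), case $d\geq3$]
Let $U_n$ be uniform on $[0,2^n)^d$ and independent of $(\red,\blue)$.
Tile $\R^d$ with the {\dof $n$-cubes}
$$U_n+2^n\big(z+[0,1)^d\big),\qquad z\in\Z^d,$$
and let $\mat_n$ be the union of their optimal matchings. The law of
$(\red,\blue,\mat_n)$ is translation-invariant.

For positive integers $K$ and $T$, call a triple consisting of red points,
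blue points and a partial matching {\dof $(K,T)$-good} if
\begin{mylist}
\item every point in $B(K)$ has a partner at distance at most $T$, and
\item the edges with both ends in $B(K)$ form a minimal matching.
\end{mylist}
Averaging over $U_n$ turns expectations per unit volume in an $n$-cube
into expectations per unit volume in $B(K)$. So by \eqref{excess}, the
mean number of points in $B(K)$ left unmatched by $\mat_n$ is at most
$\sqrt2\,2^{-nd/2}\leb B(K)$. Likewise, by Lemma \ref{cube}, the distances
from the matched points in $B(K)$ to their partners have expected sum at
most $2C\leb B(K)$. Moreover (ii) holds whenever $B(K)$ lies in a single
$n$-cube, and this has probability at least $1-2dK2^{-n}$. By Markov's
inequality,
\begin{equation}\label{good}
\liminf_{n\to\infty}
\P\big((\red,\blue,\mat_n)\text{ is $(K,T)$-good}\big)
\geq1-\frac{2C\leb B(K)}{T}.
\end{equation}

Since $\mat_n(S\times\R^d)\leq\red(S)$, the triples form a tight sequence
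by (a). By the theorems of Prokhorov and Skorokhod, we may pass to a
subsequence and take copies of the triples on one probability space so
that
$$(\red_n,\blue_n,\mat_n)\to(\red,\blue,\mat)\quad\text{a.s.}$$
The notation is justified because all the pairs $(\red_n,\blue_n)$ have
the same law, so their limit is again a pair of independent Poisson
processes of intensity $1$. Translations act continuously, so the law of
the limiting triple is translation-invariant.

By (b), each atom of $\mat$ is a limit of edges of $\mat_n$, so it is a
red-blue pair. If two atoms (counted with multiplicity) shared an end,
then two distinct points of $\red_n$ or of $\blue_n$ would merge in the
limit, which is impossible as $\red$ and $\blue$ are simple. So $\mat$ is
a partial matching.

If infinitely many of the triples are $(K,T)$-good, then so is the limit.
For (i), a point of the open ball $B(K)$ is a limit of points of $B(K)$
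with partners within distance $T$, and a subsequence of these edges
converges to an edge of $\mat$. For (ii), finitely many distinct edges of
$\mat$ in $B(K)$ are limits of distinct edges of $\mat_n$ in $B(K)$, and
\eqref{min} passes to the limit. Hence, by \eqref{good} and Fatou's lemma,
the limit is $(K,T)$-good with probability at least $1-2C\leb B(K)/T$.
Letting $T\to\infty$, and then $K\to\infty$, shows that $\mat$ is a.s.\
perfect and minimal.
\end{proof}

\paragraph{Remark.}
If each length is replaced by its $\gamma$th power, the increments in
Lemma \ref{cube} become $O(2^{n(\gamma-d/2)})$. The same proof therefore
works for $0<\gamma<d/2$ in every dimension. These cases are known
\cite{hjw}.\parend

\section{Locally finite matching}\label{s-locfin}

We set aside in advance a supply of points near one corner of each cube,
to absorb the excess of that cube. Long edges will then run only between
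neighborhoods of corners.

\begin{proof}[Proof of Theorem \ref{locfin}(ii)]
Define $n$-cubes as in Section \ref{s-limit}, but now with
$U_{n+1}=U_n+2^n\varepsilon_n$, where the $\varepsilon_n$ are uniform on
$\{0,1\}^d$ and independent of each other and of $(U_0,\red,\blue)$. Each
$(n+1)$-cube is the union of $2^d$ $n$-cubes, its {\dof children}. The
tilings up to level $n$ are fixed tilings of period $2^n$ shifted by the
uniform vector $U_n$, so their joint law is translation-invariant. The
$n$-cube $x+[0,2^n)^d$ has {\dof corner} $x$ and {\dof core}
$x+[0,2^{3n/4})^d$.

Give each point an independent label, equal to $n\geq1$ with probability
$1/(n(n+1))$. A point with label $n$ has {\dof rank} $n$ if it lies in the
core of its $n$-cube, and rank $0$ otherwise. We match in stages.

\paragraph{Stage $n$ ($n\geq1$).}
Within each $n$-cube, pair off the unmatched points of rank less than $n$,
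red with blue, for as long as possible. Then match those that remain to
points of rank $n$ and the opposite color in the same cube, for as long as
possible.\parend

The edges from all stages form a translation-invariant partial matching
$\mat$. For an $n$-cube $Q$, let $\Delta$ be the number of red points
minus the number of blue points of rank less than $n$ in $Q$. Every edge
made before stage $n$ joins two points of rank less than $n$ in a common
$n$-cube. So the first step of stage $n$ leaves exactly $|\Delta|$ such
points unmatched in $Q$. Call $Q$ {\dof bad} if, in one of the two colors,
it has fewer than $|\Delta|$ points of rank $n$. If $Q$ is not bad, then
after stage $n$ all its points of rank less than $n$ are matched.

Given the tilings, $\Delta$ has mean $0$ and variance at most
$2\cdot2^{nd}$, and the number of points of rank $n$ and of a given color
in $Q$ is Poisson with mean $\mu_n=2^{3nd/4}/(n(n+1))$. Comparing each of
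these variables with $\mu_n/2$, Chebyshev's inequality gives
$$\P(Q\text{ is bad}\mid\text{tilings})
\leq\frac{8\cdot2^{nd}}{\mu_n^2}+\frac8{\mu_n}=O\big(n^42^{-nd/2}\big).$$
Fix $K$. The number of $n$-cubes meeting $B(K)$ is bounded in $n$. By the
Borel--Cantelli lemma, a.s.\ for all large $n$ none of these cubes or
their children is bad. In particular every point of $B(K)$ is eventually
matched, so $\mat$ is perfect.

For such a large $n$, consider an edge made at stage $n$ that crosses
$B(K)$. It lies in an $n$-cube $Q$ with no bad child, so its ends have
rank $n-1$ or $n$. Each end is therefore within distance
$\rho_n:=\sqrt d\,2^{3n/4}$ of the corner of a child of $Q$. Hence the
whole edge is within $\rho_n$ of the {\dof skeleton} of $Q$, by which we
mean the union of the segments joining the corners of its children. Thus
the origin is within $K+\rho_n$ of the skeleton of some $n$-cube.

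The $(K+\rho_n)$-neighborhood of one skeleton has volume
$O(2^n\rho_n^{d-1})$. Since $U_n$ is uniform, the last event has
probability
$$O\big(2^{-nd}\,2^n\rho_n^{d-1}\big)=O\big(2^{-n(d-1)/4}\big),$$
which is summable for $d\geq2$. So a.s.\ only finitely many stages make an
edge that crosses $B(K)$. Each stage makes finitely many such edges, since
they lie in the cubes of that stage that meet $B(K)$. Hence $\mat$ is
locally finite.
\end{proof}

\begin{thebibliography}{10}

\bibitem{akt}
M.~Ajtai, J.~Koml\'os and G.~Tusn\'ady.
On optimal matchings.
{\em Combinatorica}, 4:259--264, 1984.

\bibitem{bm}
J.~H. Boutet de Monvel and O.~C. Martin.
Almost sure convergence of the minimum bipartite matching functional in
Euclidean space.
{\em Combinatorica}, 22:523--530, 2002.

\bibitem{ehjm}
M.~Erbar, M.~Huesmann, J.~Jalowy and B.~M\"uller.
Optimal transport of stationary point processes: metric structure,
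gradient flow and convexity of the specific entropy.
arXiv:2304.11145.

\bibitem{h}
A.~E. Holroyd.
Geometric properties of Poisson matchings.
{\em Probab. Theory Related Fields}, 150:511--527, 2011.
Theorem numbers refer to arXiv:0909.0575.

\bibitem{hjw}
A.~E. Holroyd, S.~Janson and J.~W\"astlund.
Minimal matchings of point processes.
{\em Probab. Theory Related Fields}, 184:571--611, 2022.

\bibitem{hpps}
A.~E. Holroyd, R.~Pemantle, Y.~Peres and O.~Schramm.
Poisson matching.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 45:266--287, 2009.

\bibitem{hmo}
M.~Huesmann, F.~Mattesini and F.~Otto.
There is no stationary $p$-cyclically monotone Poisson matching in 2D.
arXiv:2311.17687.

\bibitem{hs}
M.~Huesmann and K.-T. Sturm.
Optimal transport from Lebesgue to Poisson.
{\em Ann. Probab.}, 41:2426--2478, 2013.

\bibitem{kallenberg}
O.~Kallenberg.
{\em Foundations of Modern Probability}.
Springer, second edition, 2002.

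\bibitem{resnick}
S.~I. Resnick.
{\em Extreme Values, Regular Variation, and Point Processes}.
Springer, 1987.

\end{thebibliography}

\end{document}
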